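\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rea}{Re}

\begin{document}

\title[Optimal upper bounds for Bergman kernels]{Optimal upper bounds for Bergman kernels\\ at all distances and in all directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the Bergman kernels of the powers of a positive line bundle by $Ck^ne^{-(1-\eps)I_k(z,w)}$, where $I_k(z,w)$ is the least cost of a chain of jumps from $z$ to $w$. The cost is explicit in terms of a majorant of the Taylor coefficients of the K\"ahler potential. The majorant may depend on the point and on the direction, and need not be logarithmically convex. For logarithmically convex majorants, and for finite smoothness, generic metrics on any polarized manifold attain the bound along a subsequence, at all distances.
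\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n$, and $L\to X$ a holomorphic line bundle with a positively curved metric $h$ of class $C^2$. Locally $h=e^{-\phi}$. The K\"ahler form $\omega=\frac i2\partial\bar\partial\phi$ gives a norm $|\cdot|$ on tangent vectors and a distance $d$. The \emph{Bergman kernel} $B_k$ is the kernel of the orthogonal projection onto $H^0(X,L^k)$, for the inner product defined by $h^k$ and $dV=\omega^n/n!$. Our starting point is a theorem of Hezari and Xu \cite{HX}, which makes a result of Christ \cite{Ch2} quantitative.

\begin{thm}[Hezari--Xu]\label{HX}
Suppose that the Taylor coefficients of order $N$ of the second derivatives $\partial^2\phi$ are bounded by $A^NM(N)$, where $\log M$ is strictly convex and $M(N)^{1/N}$ is unbounded. Then
\[
|B_k(z,w)|_{h^k}\le Ck^n\exp\Big(-c\min\big\{k\,d(z,w)^2,\ f(k)\sqrt{k\log k}\;d(z,w)\big\}\Big),
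\]
where $f(k)\to\infty$ is determined by $M$.
\end{thm}

We replace the exponent here by a function of the pair $(z,w)$ that contains no unspecified constant and cannot be improved. This function has two features that Theorem \ref{HX} does not show. Between the Gaussian and the linear regime it can have infinitely many transitions. In the linear regime it is in general not a multiple of $d$.

We need some notation. Cover $X$ by finitely many coordinate balls, each relatively compact in a chart on which $L$ is trivialized. In place of the constant $A$ we allow any continuous family of norms $A=A_x$ on the real tangent spaces. We write $\partial_e$ for the derivative along a constant real vector $e$. The regularity class $\mathcal C$ and its weight $W$ are of one of two kinds.
\begin{itemize}
\item[(a)] Let $M(N)$, $N\ge1$, be \emph{any} positive sequence with $M(N)^{1/N}\to\infty$. Then $h\in\mathcal C$ means that for every $a>1$ there is $C_a$ such that, in each ball,
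\[
\frac{|\partial_e^N(\partial^2\phi)(x)|}{N!}\le C_a\,\big(aA_x(e)\big)^NM(N).\qquad\text{We put}\quad W(\xi)=\max\Big\{1,\ \sup_N\log\frac{\xi^N}{N!\,M(N)}\Big\}.
\]
\item[(b)] Let $N_0\ge0$ be an integer and $\varpi$ a nonzero concave modulus of continuity. Then $h\in\mathcal C$ means that the derivatives of order $N_0$ of $\partial^2\phi$ have modulus of continuity $O(\varpi)$. We put $W(\xi)=\max\{1,\log(\xi^{N_0}/\varpi(1/\xi))\}$.
\end{itemize}
The metrics of Theorem \ref{HX} satisfy (a) with the same $M$, and every $C^2$ metric satisfies (b) for some $\varpi$. Let
\[
A^\#(\rho)=\max\{\omega(\rho,e):A(e)\le1\}
\]
be the symplectic dual of $A$, and $d^\#$ its length distance. Define
\begin{equation}\label{I}
I_k(z,w)=\inf\Big\{\frac k2\sum_{j=0}^m d(x_j,x_{j+1})^2+\sum_{j=1}^mW\big(2k\,d^\#(x_j,x_{j+1})\big)\Big\},
\end{equation}
the infimum being over all $m\ge0$ and all chains $z=x_0,x_1,\dots,x_{m+1}=w$. Every step has a Gaussian cost. The first step is \emph{free} of further cost, and the others are \emph{charged} by $W$. Our main result is the following.

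\begin{thm}\label{main}
Let $h\in\mathcal C$ and $\eps>0$. There is $C$ such that for all $k\geq1$ and all $z,w\in X$,
\[
|B_k(z,w)|_{h^k}\le Ck^ne^{-(1-\eps)I_k(z,w)}.
\]
\end{thm}

The transitions of $I_k$ take place at distances of order $r_k$, where
\begin{equation}\label{rk}
r_k=\inf_{\xi>0}\Big(\frac{\xi}{4k}+\frac{2W(\xi)}\xi\Big),\qquad \la_k=kr_k^2 .
\end{equation}
To state the converse, let $\|\cdot\|_{\mathcal C}$ be the $C^2$ norm plus the best constant in (a) with $a=1$, or the $C^{N_0+2}$ norm plus the best constant in (b). Let $\mathcal H\subset\mathcal C$ be the set of positively curved metrics in the closure of the real analytic metrics for this norm. It is open in an affine Banach space.

\begin{thm}\label{sharp}
Assume (b), or (a) with $\log M$ convex. Let $S_k\subset X\times X$ be finite sets with $\log\#S_k=o(\la_k)$. For every $h$ in a residual subset of $\mathcal H$ there is a sequence $k\to\infty$ along which
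\[
|B_k(z,w)|_{h^k}\ge \frac{k^n}{10\pi^n}\,e^{-(1+o(1))I_k(z,w)}\qquad\text{uniformly for }(z,w)\in S_k.
\]
\end{thm}

We always have $\la_k\to\infty$, so any sequence of pairs is allowed. In case (a) we have $\la_k/\log k\to\infty$, so $S_k$ may be a $k^{-100}$-net of $X\times X$. Under the hypotheses of Theorem \ref{HX}, $I_k$ is comparable to the exponent of that theorem (Remark \ref{compare}).

Let us draw some consequences. For a tangent vector $\rho\neq0$ put
\[
\mu_k(\rho)=\inf_{\xi>0}\Big(\frac{\xi|\rho|^2}{4A^\#(\rho)}+\frac{2kW(\xi)}{\xi}A^\#(\rho)\Big),\qquad d_k(z,w)=\inf_\gamma\int\mu_k(\dot\gamma),
\]
where $\gamma$ runs over paths from $z$ to $w$.

\begin{cor}\label{far}
When $d(z,w)/r_k\to\infty$, both theorems hold with the Finsler distance $d_k$ in place of $I_k$. In particular, for the Gevrey majorant $M(N)=N!^{s-1}$, $s>1$, and fixed $z\ne w$,
\[
\limsup_{k\to\infty}\frac{\log|B_k(z,w)|_{h^k}}{k^{s/(2s-1)}}\le-(2s-1)\Big(\frac{2^{2-s}}{(s-1)^{s-1}}\Big)^{\frac1{2s-1}}\inf_\gamma\int|\dot\gamma|^{\frac{2s-2}{2s-1}}A^\#(\dot\gamma)^{\frac1{2s-1}}.
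\]
For the Denjoy majorant $M(N)=(\log(N+e))^N$,
\[
\limsup_{k\to\infty}\frac{\log k}{k}\log|B_k(z,w)|_{h^k}\le-2d^\#(z,w).
\]
In both cases equality holds for generic $h\in\mathcal H$.
\end{cor}

The transitions are easiest to see for finite smoothness.

\begin{cor}\label{holder}
Let $h\in C^{2+\alpha}$, where $\alpha>0$ is real. If $d(z,w)=t\sqrt{\alpha\log k/k}$ with $t>0$ fixed, then
\[
|B_k(z,w)|_{h^k}\le k^{\,n-\frac\alpha2F(t)+o(1)},\qquad F(t)=\min_{m=0,1,2,\dots}\Big(\frac{t^2}{m+1}+m\Big).
\]
If $t\to\infty$, then $|B_k(z,w)|_{h^k}\le k^n\exp(-(1-o(1))\sqrt{\alpha k\log k}\;d(z,w))$. Both bounds are attained in the sense of Theorem \ref{sharp}.
\end{cor}

Thus the optimal exponent has a corner at $t^2=m(m+1)$ for every $m\geq1$.

We mention the closest earlier work. For the Agmon bound $Ck^ne^{-c\sqrt k\,d}$ see \cite{MM} and its references. Christ \cite{Ch1} constructed smooth weights on $\C$ with slow decay. In \cite{Ch2}, for an independent smooth volume form, he proved the bound $e^{-c\sqrt{Nk\log k}}$ for $C^N$ metrics with $N$ large, and asked whether the dependence on $N$ is optimal. Corollary \ref{holder} shows that it is, for the K\"ahler volume form. For real analytic $h$, Rouby--Sj\"ostrand--V\~u Ng\d{o}c \cite{RSV} and Deleporte \cite{De} proved that
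\begin{equation}\label{analytic}
|B_k(z,w)|_{h^k}=\frac{k^n}{\pi^n}e^{-kD(z,w)/2}\big(1+O(1/k)\big)
\end{equation}
in a fixed neighborhood of the diagonal; see also \cite{HX2}. Here $D$ is Calabi's diastasis, and $D\sim d^2$ as $d\to0$. For Gevrey metrics, Xiong and Xu \cite{XX} proved \eqref{analytic} when $d\le ck^{-(s-1)/(2s-1)}$, which lies in the Gaussian regime of $I_k$.

Two points are left open. We do not prove that Theorem \ref{main} is optimal when $\log M$ is not convex. Also, the lower bound for a fixed metric is proved only along a subsequence. With a metric depending on $k$ it holds for all large $k$ (Lemma \ref{onepair}).

\subsection{Organization of the paper}
Section \ref{Background} contains notation and a localization lemma. In Section \ref{near} we treat distances $O(r_k)$, by expanding the kernel around the low frequency part of $\phi$. A Fourier component of frequency $\xi$ moves holomorphic sections by $|\xi|/2k$ in the symplectically dual direction, and this is the origin of \eqref{I}. In physics this mechanism is known as subbarrier scattering in a magnetic field \cite{SE}. The contour deformations are in the spirit of Sj\"ostrand \cite{Sj}. Section \ref{farsec} passes to larger distances. The idea of deducing far estimates from near ones is Christ's \cite{Ch2}, and our version of it resembles Simon's inequality \cite{Si}. Section \ref{lower} proves Theorem \ref{sharp}, and borrows the doubling of variables from the theory of viscosity solutions \cite{CL}.

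\section{Background Materials}\label{Background}

We argue along sequences $k\to\infty$ and pass to subsequences freely. The symbol $o(1)$ refers to $k\to\infty$ with all other parameters fixed.

\subsection{The cost function}
The weight $W$ is continuous, nondecreasing and unbounded, and $W(\xi)=o(\xi)$. In case (a) the last property holds because $M(N)\ge c_RR^N$ for every $R$, and there we also have $W(\xi)/\log\xi\to\infty$. Hence $r_k\to0$. Moreover
\[
\sqrt{\la_k}=\inf_{t>0}\Big(\frac t4+\frac{2W(t\sqrt k)}t\Big)\ge\min\Big\{2k^{1/4},\sqrt{2W(k^{1/4})}\Big\},
\]
which gives the growth of $\la_k$ stated above.

A \emph{scale} is a sequence $r\le r_k$ with $\la=kr^2\to\infty$. We put $\delta=d/r$, $\delta^\#=d^\#/r$ and $W_k(t)=W(2krt)/\la$. A charged step costs $\la(\frac12\delta^2+W_k(\delta^\#))$, and \eqref{rk} says that
\begin{equation}\label{norm}
\inf_{t>0}\big(t/2+W_k(t)/t\big)=r_k/r\ge1 .
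\end{equation}
So a charged step costs at least $c\la\delta$. Therefore
\begin{equation}\label{Ilow}
I_k\ge c\la\min(\delta,\delta^2),\qquad\text{and}\qquad I_k=\tfrac12kd^2\ \text{ when }\delta\le c.
\end{equation}
Let $J_k$ be defined like $I_k$ but with all steps charged, and with $J_k(z,z)=0$. It is symmetric and satisfies the triangle inequality. If $r=r_k$, there is $t\le3$ with $\frac12t^2+W_k(t)\le\frac32t$. Using steps with $\delta^\#\le t$, we get
\begin{equation}\label{J}
c\la\delta\le J_k\le C\la(1+\delta),\qquad I_k\le J_k\le I_k+C\la\qquad(r=r_k).
\end{equation}

\subsection{Rescaled charts}
We allow metrics $h_k$ that converge to $h$ in $C^2$. Distances always refer to $h$. The kernel $P_k=k^{-n}B_k$ is reproducing for the measure $k^ndV$, and $\|\cdot\|$ and $(\cdot,\cdot)$ refer to this measure. We write $|\cdot|_h$ for the pointwise norm on $L^k$, and regard $P_k(\cdot,w)$ as a section by choosing a unit vector at $w$. By the submean inequality, the value of a holomorphic section at a point is at most $C$ times its norm on the ball of radius $k^{-1/2}$. In particular $\|P_k(\cdot,w)\|\le C$ and $|P_k|_h\le C$.

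Let $z_k\to z_\infty$. Take one of our coordinate balls containing $z_\infty$, and make $\omega(z_\infty)$ Euclidean by a linear change. The \emph{rescaled chart} at $z_k$ has the coordinate $x=(z-z_k)/r$. In a suitable frame $k\phi_k=\la(|x|^2+v)$, where $v\to0$ in $C^2_{\rm loc}(\C^n)$. The inner product is then given by the measure
\[
d\nu=\la^ne^{-\la|x|^2}\mathfrak m(v)\,dx,\qquad \mathfrak m(v)=e^{-\la v}\det(\delta_{ij}+v_{i\bar j}).
\]
Statements in a rescaled chart are meant uniformly on each bounded set, for large $k$. We write $x\cdot y=\sum x_jy_j$ and $\ip xy=\Rea(x\cdot\bar y)$.

The symmetric convex body $K=\{b:A_{z_\infty}(ib)\le1\}$ has support function $A^\#$. We complexify by replacing $\bar x$ with an independent variable $\theta$, and define the tubes
\[
T_\sigma=\{(x,\theta):x-\bar\theta\in\sigma K\}.
\]
Equivalently, $T_\sigma$ is the set of points of $\R^{2n}\otimes\C$ whose imaginary part $\eta$ has $A(\eta)\le\sigma/2$. The \emph{contour $b$} is $\{\theta=\bar x-\bar b\}$. For holomorphic $G$, the $t$-derivative of $G(x,\bar x-t\bar b)$ is a divergence in $x$. Hence
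\begin{equation}\label{shift}
\Big|\int_{|x|<R}G(x,\bar x)\,dx-\int_{|x|<R}G(x,\bar x-\bar b)\,dx\Big|\le C_R|b|\max_{|x|=R,\ 0\le t\le1}|G(x,\bar x-t\bar b)|.
\end{equation}

\subsection{Localization}
For a closed set $S\subset X$ put $E=\exp(-c\la\,\delta(\cdot,S)^2)$, where $c>0$ is small and independent of $S$. Fix a smooth embedding of $X$ in a Euclidean space. The squared Euclidean distance to $S$ is comparable to $d(\cdot,S)^2$, and it is an infimum of functions with uniformly bounded Hessians. Subtracting a small multiple of it from $\phi_k$ therefore keeps the curvature uniformly positive. By H\"ormander's estimate for singular weights \cite{Dem}, every $\bar\partial$-closed $(0,1)$-form $\alpha$ supported in $S$ can be written, for large $k$, as
\begin{equation}\label{horm}
\alpha=\bar\partial e,\qquad\|E^{-4}e\|\le Ck^{-1/2}\|\alpha\|.
\end{equation}
Applying this to a cutoff of the frame of a rescaled chart gives the usual bound $|P_k(z,z)|_h\ge c$.

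\begin{lemma}\label{glue}
Let $\Omega\subset X$ be open, let $s$ be its reproducing kernel at $z\in\Omega$, extended by zero, and let $u=P_k(\cdot,w)$. Let $0\le\eta\le1$ have compact support in $\Omega$, with $\eta(z)=1$, $|d\eta|\le C/r$, and $d\eta$ supported in $S$. If $\delta(z,S)\geq1$ and $\delta(w,S)\ge1$, then
\[
|u(z)|_h\le\eta(w)|s(w)|_h+C\big(E(z)\|Eu\|+E(w)\|Es\|+\|Eu\|\|Es\|\big).
\]
\end{lemma}

\begin{proof}
Solve $\bar\partial e_u=u\bar\partial\eta$ and $\bar\partial e_s=s\bar\partial\eta$ by \eqref{horm}. Then $\|E^{-4}e_u\|\le C\|Eu\|$, and $|e_u(z)|_h\le CE(z)\|Eu\|$ by the submean inequality. The same holds for $e_s$ at $w$. The reproducing properties give
\[
(\eta u-e_u,s)=u(z)-e_u(z),\qquad(\eta s-e_s,u)=\eta(w)s(w)-e_s(w).
\]
Subtract the conjugate of the second identity from the first. The terms $(\eta u,s)$ cancel, and the claim follows.
\end{proof}

\section{Estimates of the Bergman kernel near the diagonal}\label{near}

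This section proves the following theorem.

\begin{thm}\label{nearthm}
Let $h\in\mathcal C$, let $r$ be a scale, and let $R>0$. Then $|P_k(z,w)|_h\le e^{-I_k(z,w)+o(\la)}$ uniformly for $\delta(z,w)\le R$.
\end{thm}

\begin{defn}\label{split}
We say that $h_k$ \emph{splits} in a rescaled chart if $v=v_0+v_1+\dots+v_l$, with real $v_j$, as follows.
\begin{itemize}
\item[(i)] For some $\sigma'>\sigma_0>0$, the function $v_0$ extends holomorphically to $T_{\sigma'}$ and tends to $0$ there.
\item[(ii)] For $j\ge1$, $v_j$ has a \emph{type} $(\sigma_j,t_j,\ell_j)$ with $0\le\sigma_j\le\sigma_0$, $t_j\ge0$ and $\ell_j>0$. This means that $v_j$ is holomorphic near $T_{\sigma_j}$ if $\sigma_j>0$, and that for $0\le\sigma\le\sigma_j$ its derivatives of order $0,1,2$ are at most $e^{\la(t_j\sigma-\ell_j+o(1))}$ on $T_\sigma$.
\end{itemize}
We then put
$\gamma_j(p)=\min_{0\le\sigma\le\sigma_j}\big(\tfrac12\dist(p,\sigma K)^2+t_j\sigma\big)-\ell_j$.
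\end{defn}

The proof rests on two lemmas. The first is the key estimate, and the second provides the splitting.

\begin{lemma}\label{key}
Suppose that $h_k$ splits at $z_k$ and that the coordinate of $w_k$ tends to $x$. Then
\begin{equation}\label{words}
\limsup\frac1\la\log|P_k(z_k,w_k)|_h\le-\inf_{j_1,\dots,j_m}\ \max_{p\in\sigma_0K}\Big\{\ip px-\tfrac12|p|^2-\sum_{i=1}^m\gamma_{j_i}(p)\Big\},
\end{equation}
where the infimum is over all words of length $m\geq0$ in $1,\dots,l$.
\end{lemma}

\begin{lemma}\label{fbi}
Assume (a), fix $z_\infty$ and $a>1$, and let $A^*$ be the dual norm of $A=A_{z_\infty}$. Near $z_\infty$ we can write $\phi=\int_{\R^{2n}}\phi_\xi\,d\xi$, where $\phi_\xi$ is entire on $\R^{2n}\otimes\C$, $\phi_{-\xi}=\overline{\phi_\xi}$ at real points, and
\[
|\partial^\alpha\phi_\xi(y+i\eta)|\le C\exp\big(aA(\eta)A^*(\xi)-a^{-1}W(A^*(\xi)/a)\big)
\]
for $|\alpha|\le3$, $y$ near $z_\infty$ and $\eta$ small.
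\end{lemma}

We first deduce the theorem from them.

\begin{proof}[Proof of Theorem \ref{nearthm}]
It suffices to consider sequences $z_k,w_k$ such that the coordinate of $w_k$ tends to some $x$. Fix $a>1$ close to $1$, and $T$ large.

In case (a), let $\tau_j=a^j(a-1)$ and choose $l$ with $\tau_{l-1}\ge T$. Write $t(\xi)=A^*(\xi)/2kr$. Let $v_j$ be $r^{-2}\int\phi_\xi\,d\xi$, taken over $\tau_{j-1}<t(\xi)\le\tau_j$ for $1\le j<l$ and over $t(\xi)>\tau_{l-1}$ for $j=l$. Let $v_0=v-\sum_{j\geq1} v_j$. Along a subsequence define
\[
\ell_j=\min\big\{T,\ a^{-2}\lim_k W_k(\tau_{j-1}/a)\big\},\qquad \beta=\lim_k\,\inf_{t\le\tau_0}\frac{W_k(t)}t,\qquad\sigma_0=\min\{T,a^{-6}\beta\}.
\]
These are positive by \eqref{norm}. On $T_\sigma$ the exponent in Lemma \ref{fbi} is at most $\la(a\sigma t-a^{-1}W_k(t/a))$, with $t=t(\xi)$. Also $e^{-cW}$ decreases faster than any power, and $r^{-1}\le C|\xi|$ when $t>\tau_0$. So $v_j$ has type $(\sigma_0,a\tau_j,\ell_j)$ for $1\le j<l$, and $v_l$ has type $(0,0,\ell_l)$. For $t\le\tau_0$ and $\sigma\le a\sigma_0$ we have $a\sigma t\le a^{-2}W_k(t/a)$. Hence the third derivatives of $v_0$ are $O(r)$ on $T_{a\sigma_0}$. Its $2$-jet at $0$ tends to $0$, so (i) holds.

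In case (b), let $l=1$ and $\sigma_0=T$, and let $v_0$ be the Taylor polynomial of $v$ of degree $N_0+2$. The remainder is $O(r^{N_0}\varpi(r))$ in $C^2$. By the concavity of $\varpi$,
\begin{equation}\label{slow}
W(t\xi)\le W(\xi)+(N_0+1)\log t\qquad(t\ge1).
\end{equation}
So the remainder has type $(0,0,\ell_1)$ with $\ell_1=\min\{T,\lim W_k(1)\}$. Also $W_k(t)\le W_k(1)+o(1)$ for bounded $t$.

Now apply Lemma \ref{key}. For $p\in\sigma_0K$ and $j<l$, convex duality gives
\[
\gamma_j(p)+\ell_j=\min_b\big(\tfrac12|p-b|^2+a\tau_jA(ib)\big)=\max_{A^\#(\rho)\le a\tau_j}\big(\ip p\rho-\tfrac12|\rho|^2\big).
\]
For $j=l$ the last formula holds with no constraint on $\rho$. By the minimax theorem, the maximum in \eqref{words} equals
\[
V=\min\Big\{\tfrac12|\rho_0|^2+\sum_{i=1}^m\big(\tfrac12|\rho_i|^2+\ell_{j_i}\big)+\sigma_0A^\#(\rho'):\ \rho_0+\dots+\rho_m+\rho'=x\Big\},
\]
where $A^\#(\rho_i)\le a\tau_{j_i}$ if $j_i<l$. We claim that
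\begin{equation}\label{claim}
I_k(z_k,w_k)/\la\le V+C_x(a-1+1/T)+o(1).
\end{equation}
We may assume $V\le\frac12|x|^2$. Then $\ell_{j_i}<T$ and $|\rho_i|\le|x|$. Build a chain with the charged steps $a^{-4}\rho_i$. After division by $\la$, each costs at most $\frac12|\rho_i|^2+a^2\ell_{j_i}+o(1)$. If $\sigma_0=T$, then $\rho'=O(1/T)$ and we omit it. Otherwise we cover $a^{-4}\rho'$, up to an error $O(\tau_0)$, by steps whose $\delta^\#$-length $t\le\tau_0$ nearly minimizes $W_k(t)/t$. These cost at most $(\beta+C\tau_0+o(1))A^\#(\rho')$. The displacement left for the free step is $\rho_0+O(a-1+1/T)+o(1)$. This proves \eqref{claim}. Let $a\to1$ and $T\to\infty$.
\end{proof}

\subsection{Proof of Lemma \ref{key}}
Let $Q$ be large and $\Omega=\{|x|<2Q^2+1\}$. Let $\nu_0$ be the measure defined by $v_0$ on $\Omega$, $\Pi_0$ its Bergman projection, and $u_0$ its reproducing kernel at $0$. For $p\in\sigma_0K$ and holomorphic $u$ on $\Omega$ put
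\[
\chi(x)=Q\sin\frac{\ip px}Q-\frac{|x|^2}{Q^3},\qquad\|u\|_\chi=\max_{|x|\le2Q^2}|u(x)|e^{\la(\chi(x)-|x|^2/2)}+\|u\|_{L^2(\nu_0)}.
\]
On $\Omega$, the Hessian of $\chi$ is $O(1/Q)$ and its gradient is within $O(1/Q)$ of the segment $[-p,p]$. Also $\chi\le|\ip px|$ everywhere, $\chi\le0$ for $|x|\ge Q^2$, and $\chi\to\ip px$ locally uniformly as $Q\to\infty$.

\begin{lemma}\label{step}
Let $0\le\sigma\le\sigma_0$. Let $|g|\le1$ on the part of $T_\sigma$ over $\Omega$, with $g$ holomorphic near it if $\sigma>0$. Then, uniformly in $u$,
\[
\|\Pi_0(gu)\|_\chi\le e^{\la(\frac12\dist(p,\sigma K)^2+C/Q+o(1))}\|u\|_\chi,\qquad\|u_0\|_\chi\le e^{\la(\frac12|p|^2+o(1))}.
\]
\end{lemma}

\begin{proof}
For $|\zeta|\le Q^2+1$ let
\[
\mathcal Fu(\zeta)=e^{\la(\chi(\zeta)-|\zeta|^2/2)}\int_\Omega u(x)\,e^{\la\zeta\cdot\bar x}\,d\nu_0 .
\]
Then $\mathcal F\Pi_0=\mathcal F$ and $|\mathcal Fu_0|=e^{\la(\chi(\zeta)-|\zeta|^2/2)}\le e^{\la|p|^2/2}$. So it is enough to prove
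\begin{align}
\sup|\mathcal F(gu)|&\le e^{\la(\frac12\dist(p,\sigma K)^2+C/Q+o(1))}\|u\|_\chi,\label{up}\\
\|u\|_\chi&\le e^{o(\la)}\big(\sup|\mathcal Fu|+\|u\|_{L^2(\nu_0)}\big).\label{down}
\end{align}
Write $d\nu_0=\la^ne^{-\la\psi(x,\bar x)}dx$. The function $\psi(x,\theta)-x\cdot\theta$ tends to $0$ with its derivatives on a tube larger than $T_{\sigma_0}$. On the contour $b$, for $|x|\le2Q^2$, the integrand of $\mathcal F(gu)(\zeta)$, including the prefactor, is at most
\begin{equation}\label{integrand}
\|u\|_\chi\exp\la\Big(-\big(\tfrac12-\tfrac CQ\big)|x-\zeta|^2+\ip{b-\nabla\chi(\zeta)}{x-\zeta}+o(1)\Big).
\end{equation}
For $|x|\ge2Q^2$ we have $|x-\zeta|\ge Q^2-1$. Hence we may drop this shell, by the Cauchy--Schwarz inequality, and move the rest to the contour $b$, by \eqref{shift}. The total error is at most $e^{-\la}\|u\|_\chi$. Choose for $b$ the point of $\sigma K$ nearest to $\nabla\chi(\zeta)$. Then $|b-\nabla\chi(\zeta)|\le\dist(p,\sigma K)+C/Q$, and \eqref{up} follows.

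For \eqref{down}, let the maximum in $\|u\|_\chi$ be attained at $x_0$. If $|x_0|\ge Q^2$, then $\chi(x_0)\le0$ and the submean inequality suffices. Otherwise put $\xi=\overline{x_0-\nabla\chi(x_0)}$. By maximality, the holomorphic function
\[
U(y)=e^{-\la\xi\cdot y}\,u(x_0+y)/u(x_0)
\]
satisfies $U(0)=1$ and $|U(y)|\le e^{3\la|y|^2/4}$. By the contraction principle there is $\theta_0=\xi+o(1)$ with $\partial_x\psi(x_0,\theta_0)=\xi$. Take $\zeta=\partial_\theta\psi(x_0,\theta_0)=x_0+o(1)$, and move to the contour $(x_0+y,\theta_0+\bar y)$. Up to an error $e^{-\la}\|u\|_\chi$,
\[
|\mathcal Fu(\zeta)|=|u(x_0)|e^{\la(\chi(x_0)-|x_0|^2/2+o(1))}\Big|\int_{|x_0+y|<2Q^2}U(y)e^{-\la(1+o(1))|y|^2}\la^n\,dy\Big|.
\]
The last integral tends to $\pi^n$, by dominated convergence and the mean value property. This proves \eqref{down}.
\end{proof}

Let $s$ be the reproducing kernel of $(\Omega,\nu)$ at $0$, and let $g=\mathfrak m(v)/\mathfrak m(v_0)-1=O(e^{-c\la})$. Since $\Pi_0((1+g)s)=u_0$, we have
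\begin{equation}\label{neumann}
s=\sum_{i\ge0}(-\Pi_0g)^iu_0 .
\end{equation}
Fix $T$, and expand $g$ in monomials in $v_1,\dots,v_l$ and their second derivatives. Up to $O(e^{-T\la})$ in $L^2$, $s$ is then a finite sum of terms $\pm\Pi_0g_1\cdots\Pi_0g_iu_0$ with monomials $g_1,\dots,g_i$. The list of terms depends on $T$ but not on $Q$.

For each monomial, apply Lemma \ref{step} with the smallest of the numbers $\sigma$ that realize $\gamma_j(p)$ for its factors. Suppose that a term contains the factors $v_{j_1},\dots,v_{j_m}$ in all. For any given $R$, and for $Q$ large, its pointwise norm on $|x|\le2R$ is at most
\[
\exp\Big(-\la\Big[\ip px-\tfrac12|p|^2-\sum_i\gamma_{j_i}(p)-1/T\Big]\Big).
\]
Choosing the best $p$ for each term gives \eqref{words} for $s(w_k)$, up to a factor $e^{\la/T}$ and an error $O(e^{-T\la})$. Choosing instead small multiples of the vectors $\pm e_i$ of a real basis gives $|s|_h\le Ce^{-T\la}$ for $R/2\le|x|\le2R$, once $R$ is large in terms of $T$.

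Apply Lemma \ref{glue} with $S=\{R\le|x|\le R+1\}$. For large $R$, the numbers $E(z_k)$, $E(w_k)$ and $\|Es\|$ are all at most $e^{-(T-1)\la}$. So $|P_k(z_k,w_k)|_h\le|s(w_k)|_h+Ce^{-(T-1)\la}$. Let $T\to\infty$. \qed

\subsection{Proof of Lemma \ref{fbi}}
Multiply $\phi$ by a cutoff equal to $1$ near $z_\infty$. Deforming $\xi$ to $\xi+i|\xi|(y-y')$ in Fourier inversion gives the standard formula $\phi=\int\phi_\xi\,d\xi$ (see \cite[\S9.6]{Ho}), where
\[
\phi_\xi(y)=(2\pi)^{-2n}\int e^{i(y-y')\cdot\xi-|\xi|(y-y')^2}\Big(1+i(y-y')\cdot\frac\xi{|\xi|}\Big)\phi(y')\,dy'.
\]
Only large $\xi$ matter. Replacing $y$ by $y+i\eta$ produces the factor $e^{-\eta\cdot\xi+|\xi||\eta|^2}$, which is at most $e^{aA(\eta)A^*(\xi)}$ for small $\eta$. It also changes the frequency to $\xi'=\xi-2|\xi|\eta$.

Choose $e$ with $A(e)=1$ and $\tau:=\xi'\cdot e=A^*(\xi')$, and integrate first along lines parallel to $e$. Lines at a fixed distance from $y$ contribute $O(e^{-c\tau})$. On the other lines we must estimate $\int g\psi\,dt$, where
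\[
\psi(t)=(c_1+c_2t)e^{i\tau t-bt^2},\qquad c_1,c_2=O(1),\qquad b\asymp\tau.
\]
Here $g$ is bounded, and $|g^{(N+2)}|\le Ca^{N/2}N!\,M(N)$ on a fixed interval $|t|\le t_0$. Let $N$ realize the supremum in $W(A^*(\xi)/a)$. Since $M(N)^{1/N}\to\infty$, we have $N=o(\tau)$.

For small $\eps$, let $G$ have Fourier transform $(i\varsigma)^{-N-2}\hat\psi(\varsigma)$ on $|\varsigma-\tau|\le\eps\tau$, and zero elsewhere. The function $\hat\psi$ is $e^{-(\varsigma-\tau)^2/4b}$ times an affine function. Hence
\[
G^{(N+2)}=\psi+O(e^{-c\tau}),\qquad|G^{(j)}|\le C\tau^C((1-\eps)\tau)^{j-N-2}\quad(0\le j\le N+2).
\]
For $|t|\ge t_0/2$ the second bound gains a factor $e^{-c\tau}$. To see this, push the segment of integration to the height $c'\tau\operatorname{sgn}t$, keeping its endpoints.

Take an Ehrenpreis cutoff $\chi_N$, supported in $|t|<t_0$ and equal to $1$ on $|t|\le t_0/2$, with $|\chi_N^{(j)}|\le(CN)^j$ for $j\le N+2$. By Leibniz's rule and $N=o(\tau)$, we have $(\chi_NG)^{(N+2)}=\psi+O(e^{-c\tau/2})$. Integrating by parts,
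\[
\Big|\int g\psi\,dt\Big|\le C\tau^C\,\frac{a^{N/2}N!\,M(N)}{((1-\eps)\tau)^N}+Ce^{-c\tau/2}\le C\tau^Ce^{-W(A^*(\xi)/a)}
\]
for small $\eps$ and $\eta$. Derivatives are bounded by Cauchy's inequality on balls of radius $1/|\xi|$. All powers of $|\xi|$ are absorbed because $W(\xi)/\log\xi\to\infty$. \qed

\section{Estimates of the Bergman kernel far from the diagonal}\label{farsec}

\begin{lemma}\label{farlem}
Let $h\in\mathcal C$, $r=r_k$ and $0<\eps<1$. For large $k$, $|P_k|_h\le e^{C_\eps\la-(1-\eps)J_k}$ on $X\times X$.
\end{lemma}

\begin{proof}
Fix $w$ and let $u=P_k(\cdot,w)$. Choose $z$ at which $|u|_he^{(1-\eps)J_k(\cdot,w)}$ is at least half its supremum. It suffices to prove the bound at this $z$. By the triangle inequality,
\begin{equation}\label{max}
|u(x)|_h\le2|u(z)|_he^{(1-\eps)J_k(x,z)}.
\end{equation}
Let $R$ be large; the constants $C$ below do not depend on it. If $J_k(z,w)\le2R\la$ we are done, since $|u|_h\le C$.

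Otherwise let $Y=\{J_k(\cdot,z)\le R\la\}$ and $\eta=(1-\delta(\cdot,Y))_+$, and let $S$ be the closure of $\{0<\eta<1\}$. By \eqref{J}, $|J_k(x,z)-R\la|\le C\la(1+\delta(x,S))$ for all $x$. So $\eta(w)=0$, Lemma \ref{glue} applies with $\Omega=X$, and
\[
E(x)\le\exp\big(C\la-|J_k(x,z)-R\la|-\la\delta(x,S)\big).
\]
With \eqref{max}, this gives $\|Eu\|\le e^{\la((1-\eps)R+C)}|u(z)|_h$. It also gives $\|Es\|\le e^{\la(C-R)}$. Here we use Theorem \ref{nearthm} and \eqref{J} where $J_k(\cdot,z)\le2R\la$, and $\|s\|\le C$ elsewhere. Therefore
\[
|u(z)|_h\le e^{\la(C-\eps R)}|u(z)|_h+e^{C\la-J_k(z,w)}.
\]
Take $R>C/\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $|P_k(z_k,w_k)|_he^{(1-\eps)I_k(z_k,w_k)}\to\infty$ along a sequence. Since $|P_k|_h\le C$ and $I_k\le\frac12kd^2$, we have $kd(z_k,w_k)^2\to\infty$. If $d/r_k\to\infty$ along a subsequence, Lemma \ref{farlem} with $\eps/2$ and \eqref{J} give a contradiction. Otherwise use the scale $r=\min(d,r_k)$. Then $1\le\delta(z_k,w_k)\le C$, so $I_k\ge c\la$ by \eqref{Ilow}, and Theorem \ref{nearthm} gives a contradiction.
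\end{proof}

\subsection{Proof of the corollaries}
Given Theorems \ref{main} and \ref{sharp}, we only have to evaluate $I_k$. Let $r=r_k$. We have $\mu_k(\rho)\asymp kr|\rho|$, and $\mu_k$ changes by a factor $1+o(1)$ when the two norms do. A charged step with $\delta\ge C$ costs more than the $d_k$-distance of its ends. A shorter one costs at least $1-o(1)$ times the $\mu_k$-length of the coordinate segment. So $d_k\le(1+o(1))J_k$.

Conversely, cut a nearly minimal path into arcs of length between $Rr$ and $2Rr$, and freeze the norms on each arc. By Carath\'eodory's theorem an arc can be replaced by $2n+1$ segments without increasing its $\mu_k$-length. Run through each segment in steps of the optimal length. The last, incomplete step costs at most $C\la$. This gives $J_k\le(1+C/R+o(1))d_k$ for $\delta\ge R$. By \eqref{J}, $I_k\sim d_k$ when $\delta\to\infty$. For the two majorants of Corollary \ref{far} we have $W(\xi)\sim s\xi^{1/s}$ and $W(\xi)\sim\xi/\log\xi$. Minimizing over $\xi$ gives the stated formulas.

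In Corollary \ref{holder}, $W(\xi)=\max\{1,\alpha\log\xi\}$, so $\mu_k(\rho)\sim\sqrt{\alpha k\log k}\,|\rho|$. In a chain of cost $O(\log k)$, the charged steps shorter than $k^{-1/2}/\log k$ have total length $o(r)$, because $W\ge1$. Every other charged step has $W=(\frac\alpha2+o(1))\log k$. With $m$ such steps, the least Gaussian cost is $(1+o(1))kd^2/(2m+2)$. \qed

\section{Lower bounds}\label{lower}

In this section the hypotheses of Theorem \ref{sharp} hold, $r=r_k$, and $h$ is real analytic. For a real function $\varphi$ on $X$, let $P^\varphi$ and $\Pi^\varphi$ be the kernel and the projection of the metric $he^{-r^2\varphi}$. In a rescaled chart this perturbation adds $\varphi$ to $v$. We measure the $C^2$ norm of $\varphi$ in rescaled coordinates. It will always be $O(e^{-c\la})$, so pointwise norms change only by a factor $1+o(1)$.

\begin{lemma}\label{onepair}
Given $\eps>0$, there is $c>0$ with the following property. For all large $k$ and all $z,w\in X$, there is a real analytic $\varphi$ with
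\[
\|r^2\varphi\|_{\mathcal C}\le\eps,\qquad\|\varphi\|_{C^2}\le e^{-c\la},\qquad|P^\varphi(z,w)|_h\ge\tfrac12\pi^{-n}e^{-(1+\eps)I_k(z,w)}.
\]
\end{lemma}

Arguing by contradiction, it suffices to find $c$ and $\varphi$ along a subsequence of any given sequence of pairs $(z_k,w_k)$. If $\delta(z_k,w_k)\to0$, then $\varphi=0$ works, by \eqref{analytic} and \eqref{Ilow}. After some preparation we treat the cases where $\delta$ has a finite positive limit and where $\delta\to\infty$. In these cases $I_k\ge c\la$.

\subsection{Admissible perturbations}
Let $\Lambda(y)$ be the positive part of $-\log\inf_NM(N)y^N$ in case (a), and of $-\log(y^{N_0}\varpi(y))$ in case (b). The function $\widetilde W(\xi)=\inf_{y>0}(y\xi+\Lambda(y))$ is concave and $o(\xi)$. In case (b), $\widetilde W\le W+1$.

In case (a), $\widetilde W\sim W$. Indeed $W\le\max(1,\widetilde W)$, because $(y\xi)^N/N!\le e^{y\xi}$. For the converse, the ratios $m_N=M(N+1)/M(N)$ increase to infinity. Let $N$ be minimal with $Nm_N\ge\xi$, and put $y=\min(N/\xi,1/m_{N-1})$. Then $\Lambda(y)=-\log(M(N)y^N)$ and $N-1\le y\xi\le N$. Stirling's formula gives $\widetilde W\le W+O(\log\xi)$.

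Using concavity and $W\ge1$, we obtain in both cases
\begin{equation}\label{star}
\widetilde W(\xi)/\xi\le(1+o(1))\,W(\xi')/\xi'\qquad\text{uniformly for $0<\xi'\le\xi$, as $\xi\to\infty$.}
\end{equation}
From $\widetilde W\sim W$, or from \eqref{slow}, we also get $\sup_\xi W(a\xi)/W(\xi)\to1$ as $a\to1$. So $I_k$ changes by a factor close to $1$, uniformly in $k$, when $\omega$ and $A$ do. In Lemma \ref{onepair} we may therefore replace $A$ by a slightly smaller norm, and assume that $A^2-c|\cdot|^2$ is convex on each tangent space for some $c>0$.

\begin{rmk}\label{compare}
The relation $\widetilde W\sim W$ gives $r_k\sim\inf_y(2y+\sqrt{2\Lambda(y)/k})$. This is comparable to the solution of $ky^2=\Lambda(y)$. The equations defining $f$ in \cite{HX} say that $f(k)\sqrt{\log k/k}$ solves this equation, with real $N$ allowed in $\Lambda$. By convexity, allowing real $N$ changes $\Lambda$ by a factor $1+o(1)$. Hence $kr_k\asymp f(k)\sqrt{k\log k}$, and Theorem \ref{main} contains Theorem \ref{HX} by \eqref{Ilow}.
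\end{rmk}

Call a pair $(\sigma,\ell)$ of positive numbers \emph{admissible} if $\limsup\Lambda(\sigma r/2)/\la<\ell$. Let $\mathcal T_\sigma\subset X\times\overline X$ be the set of pairs at distance less than $\sigma r$ for the norm $A(i\,\cdot)$. We identify $X$ with the diagonal. In rescaled charts $\mathcal T_\sigma$ converges to $T_\sigma$.

\begin{lemma}\label{member}
Let $(\sigma,\ell)$ be admissible and $\sigma'>\sigma$. If $\varphi$ is holomorphic and $O(e^{-\la\ell})$ on $\mathcal T_{\sigma'}$, then $\|r^2\varphi\|_{\mathcal C}\to0$.
\end{lemma}

\begin{proof}
Let $y=\sigma r/2$ and $A_x(e)=1$. A neighborhood of size $cr$ of the complexified disc $\{x+\tau e:|\tau|\le y\}$ lies in $\mathcal T_{\sigma'}$. So $\partial^2(r^2\varphi)=o(e^{-\Lambda(y)})$ near that disc. By Cauchy's inequality its Taylor coefficients along $e$ are at most $o(1)e^{-\Lambda(y)}y^{-N}$, uniformly in $N$. In case (a) this is at most $o(1)M(N)$. In case (b) the derivatives of order $N_0$ have increments at most $o(1)\varpi(y)\min(1,t/y)\le o(1)\varpi(t)$ over a distance $t$.
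\end{proof}

\begin{lemma}\label{finite}
Given $\eps>0$, along a subsequence there are finitely many admissible pairs $(\sigma_j,\ell_j)$ with the following property. Define $I^*$ and $J^*$ like $I_k/\la$ and $J_k/\la$, with $W^*(t)=\min_j(\sigma_jt+\ell_j)$ in place of $W_k(t)$. Then $I^*\le(1+C\eps)I_k/\la+C\eps$, with $C$ independent of $\eps$.
\end{lemma}

\begin{proof}
The functions $\widetilde W_k(t)=\widetilde W(2krt)/\la=\inf_\sigma(\sigma t+\Lambda(\sigma r/2)/\la)$ are concave and nondecreasing. By \eqref{star} and \eqref{norm}, they are at most $2t$ for $t\ge3$. For $t$ in a fine finite net of $[\eps,C/\eps]$, the nearly minimizing pairs $(\sigma,\Lambda/\la)$ are bounded. Take their limits and increase them slightly. This gives admissible pairs with $W^*(t)\le\widetilde W_k(t)+\eps t^2$ on that interval. The inequality persists for $t\ge C/\eps$, where $W^*(t)\le Ct$.

Given a chain, start from its end and group consecutive charged steps. Close a group as soon as its total $\delta^\#$-length $t=\sum t_i$ reaches $\eps$. Replace each group by one step. By \eqref{star}, $\widetilde W_k(t)\le(1+\eps)\sum W_k(t_i)$. If $\delta_1$ is the length of the step added last to the group, the new step has $\delta^2\le\delta_1^2+C\eps t$, and $t^2\le C(\delta_1^2+\eps t)$. Since $t$ is at most $C$ times the cost of the group, that cost grows by a factor at most $1+C\eps$. The steps left over have total length $O(\eps)$, and we merge them with the free step.
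\end{proof}

Let $\psi$ be complex valued and $O(e^{-c\la})$ in $C^2$. As in \eqref{neumann}, the series
\begin{equation}\label{series}
P^{\varphi+\psi}(\cdot,w)=\sum_{i\ge0}(-\Pi^\varphi g)^iP^\varphi(\cdot,w),\qquad g=\frac{\mathfrak m(v+\varphi+\psi)}{\mathfrak m(v+\varphi)}-1,
\end{equation}
extends the kernel holomorphically in $\psi$. Here $g$ is a global function on $X$, and the terms with $i\geq1$ sum to at most $C\|gP^\varphi(\cdot,w)\|$ pointwise. The part of $g$ linear in $\psi$ is $\mathcal L_\varphi\psi=-\la\psi+\Delta_\varphi\psi$, where $\Delta_\varphi$ is the trace of $\psi_{i\bar j}$ for the rescaled perturbed metric.

We also use the following elementary fact. Let $\Phi$ be holomorphic on the ball of radius $e^{c\la}$ in $\C^N$, with $N$ fixed and $|\Phi|\le e^{C\la}$. Then for each $\alpha$ and $T$,
\begin{equation}\label{coef}
|\partial^\alpha\Phi(0)|\le C_{\alpha,T}\Big(\max_{[0,1]^N}|\Phi|+e^{-T\la}\Big).
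\end{equation}
Indeed, on $[0,1]^N$ the function $\Phi$ is within $e^{-T\la}$ of a Taylor polynomial of fixed degree.

\subsection{Wave packets}
Fix a real analytic embedding $\iota$ of $X$ in a Euclidean space. Given a rescaled chart at $z_k$, let $\mathbf x\in\C^n$ and $\mathbf n$ be the components of $(\iota-\iota(z_k))/r$ that are tangent and normal to $X$ at $z_\infty$. On every tube, $(\mathbf x,\bar{\mathbf x},\mathbf n)=(x,\theta,0)+o(1)$. A \emph{packet} with parameters $p,b,\zeta\in\C^n$ and $\kappa>0$ is a function
\[
f=\exp\la\big(\alpha_k\cdot\mathbf x+\alpha_k'\cdot(\bar{\mathbf x}+\bar b)-\kappa\,\mathbf x\cdot(\bar{\mathbf x}+\bar b)-\kappa\,\mathbf n\cdot\mathbf n\big),\qquad\alpha_k\to\bar p-\bar b,\quad\alpha'_k\to-\zeta .
\]
We always write $q=b+\zeta$. On $\mathcal T_\sigma$ the imaginary part of $\iota/r$ is bounded, so
\begin{equation}\label{gauss}
|f|\le\exp\la\big(C-c\kappa\,\delta(\cdot,z_k)^2\big),
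\end{equation}
with $c$ independent of the parameters. For a pair of points, $\delta(\cdot,z_k)$ means the larger of the two distances. On the contour $b'$, with $e=b-b'$,
\begin{equation}\label{modulus}
\la^{-1}\log|f|=\ip{p-q}x-\ip\zeta e-\kappa|x|^2-\kappa\ip xe+o(1).
\end{equation}

Suppose that $\rho\ne0$ is an outer normal to $\sigma K$ at $b$, and that $\sigma\le\sigma'\le2\sigma$. The convexity of $A^2-c|\cdot|^2$ gives $-\ip\rho e\le|\rho|(C(\sigma'-\sigma)-c_\sigma|e|^2)$ for $b'\in\sigma'K$. If $\kappa\le c_\sigma|\rho|$, completing squares in \eqref{modulus} and using \eqref{gauss} gives
\begin{equation}\label{sup}
\la^{-1}\log\sup_{\mathcal T_{\sigma'}}|f|\le C|\rho|(\sigma'-\sigma)+\frac{|p-q|^2+|\zeta-\rho|^2}{2\kappa}+o(1).
\end{equation}

The next lemma says that a suitable packet makes a section jump from $0$ to $\zeta$.

\begin{lemma}\label{jump}
Let $\varphi=\sum\varphi_i$ be a finite, possibly empty, sum. Assume that each $\varphi_i$ is real on $X$, and is holomorphic and $O(e^{-\la\ell_i})$ on $\mathcal T_{\sigma_i'}$ for some $\sigma_i'>\sigma_i$. Let $u\in H^0(X,L^k)$ satisfy
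\[
|u(0)|_h=1,\qquad|u(x)|_h\le e^{\la(-\ip px+\frac\kappa2|x|^2+o(1))},\qquad|u|_h\le e^{C\la(1+\delta(\cdot,z_k))}\ \text{ on }X.
\]
Assume that $(\bar p-\bar b)\cdot\zeta\ne0$ and that, for all $i$,
\begin{equation}\label{cond}
\dist(q,\sigma_iK)^2<2\ell_i,\qquad(1+\kappa)\dist(b,\sigma_iK)^2<2\ell_i .
\end{equation}
If $\zeta_k\to\zeta$, then along a subsequence there is a packet $f$ with these parameters such that
\[
|\Pi^\varphi(u\,\mathcal L_\varphi f)(\zeta_k)|_h\ge e^{\la(V-o(1))},\qquad V=\tfrac12|\zeta|^2-\ip q\zeta .
\]
\end{lemma}

\begin{proof}
We must estimate $(u\mathcal L_\varphi f,s)$, where $s=P^\varphi(\cdot,\zeta_k)$. The perturbed metric splits, with $v_0$ coming from $h$, with $\sigma_0$ arbitrary, and with types $(\sigma_i,0,\ell_i)$. Let $\Gamma$ be the open convex set of all $q'$ with $\dist(q',\sigma_iK)^2<2\ell_i$ for every $i$. It contains $0$ and $q$. By Lemma \ref{key},
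\begin{equation}\label{sbound}
|s(x)|_h\le\exp\la\big(\tfrac12|q'|^2-\ip{q'}{\zeta-x}+o(1)\big),\qquad q'\in\Gamma .
\end{equation}
By \eqref{gauss} we may restrict the integral to a large ball and shift contours there, with errors $e^{-T\la}$ for any $T$. On the contour $b'$, the function $u\bar se^{-\la x\cdot\theta}$ has modulus $|u(x)|_h|s(x-b')|_he^{\la(|b'|^2/2+o(1))}$. By \eqref{modulus} and \eqref{sbound} with $q'=q$, its product with $f$ is at most
\begin{equation}\label{total}
\exp\la\Big(V+\frac{1+\kappa}2|b-b'|^2-\frac\kappa2|x+b-b'|^2+o(1)\Big).
\end{equation}
Expand $\mathfrak m(v_0+\varphi)\mathcal L_\varphi f$ in monomials in the $\varphi_i$ and their derivatives, up to an error $e^{-T\la}$. For a nonconstant monomial, choose its factor with the least $\sigma_i$, and shift to the point $b'\in\sigma_iK$ nearest to $b$. By \eqref{cond} it contributes $O(e^{\la(V-c)})$. There remains the term
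\[
\mathfrak m(v_0)\mathcal L_0f=\la^2\,\mathfrak m(v_0)\,f\,H .
\]
Here $H$ is holomorphic and converges to a function whose value at $(0,-\bar b)$ is $-(\bar p-\bar b)\cdot\zeta\ne0$.

We now choose the contour and the packet. Let $x_0$ maximize $\la^{-1}\log|u|+\ip px-(\frac12+\frac34\kappa)|x|^2$ on the unit ball. Then $x_0\to0$, the maximum is $o(1)$, and for small $y$
\[
u(x_0+y)=u(x_0)e^{\la\xi_0\cdot y}U(y),\qquad\xi_0\to-\bar p,\qquad|U(y)|\le e^{\la(\frac12+\frac34\kappa)|y|^2}.
\]
Next consider the plurisubharmonic functions $G_k=\la^{-1}\log|s|-\ip\zeta x+\frac12|\zeta|^2$. By \eqref{sbound} they are at most $o(1)$ on $\zeta-\Gamma$, and $G_k(\zeta_k)\to0$. By compactness of subharmonic functions and Hartogs' lemma \cite[Theorem 4.1.9]{Ho}, and the maximum principle, they tend to $0$ in $L^1_{\rm loc}(\zeta-\Gamma)$. This set contains $-b$. Let $x_1$ maximize $G_k-\eps_k|x+b|^2$ on a small ball about $-b$, where $\eps_k\to0$ slowly. Then $x_1\to-b$, $G_k(x_1)\to0$, and for small $y$
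\[
s(x_1+y)=s(x_1)e^{\la\xi_1\cdot y}S(y),\qquad\xi_1\to\bar\zeta,\qquad|S(y)|\le e^{\la\eps_k|y|^2}.
\]

Use the contour $(x_0+y,\bar x_1+\bar y)$. By \eqref{total}, only small $y$ matter. The exponential factors of the integrand have a holomorphic phase that converges, up to a constant, to $-(1+\kappa)x\cdot(\theta+\bar b)$. So we can choose $\alpha_k$ and $\alpha'_k$, with the required limits, such that this phase is critical exactly at $(x_0,\bar x_1)$. The remaining term then has modulus
\[
e^{\la(V+o(1))}\Big|\int_{|y|<c}U(y)\overline{S(y)}\,H\,e^{-\la(1+\kappa+o(1))|y|^2}\la^n\,dy\Big|+O(e^{\la(V-c')}).
\]
By Montel's and Liouville's theorems, $S(y/\sqrt\la)\to1$ locally uniformly. By dominated convergence and the mean value property, the integral tends to $-(\pi/(1+\kappa))^n(\bar p-\bar b)\cdot\zeta\ne0$.
\end{proof}

\subsection{Proof of Lemma \ref{onepair} near the diagonal}
Center the chart at $w_k$, and let the coordinate of $z_k$ tend to $x_\infty\neq0$. Nearly optimal chains for $I^*$ have a bounded number of steps. Passing to the limit, we obtain admissible pairs $(\sigma_j,\ell_j)$, $1\le j\le m$, possibly repeated, such that
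\[
V^*=\min_{\rho_0+\dots+\rho_m=x_\infty}\Big\{\tfrac12|\rho_0|^2+\sum_{j=1}^m\big(\tfrac12|\rho_j|^2+\sigma_jA^\#(\rho_j)+\ell_j\big)\Big\}\le\lim I^*(z_k,w_k).
\]
Take the minimizer and discard the indices $j\geq1$ with $\rho_j=0$. Put $p=\rho_0$. Minimality says that $b_j=p-\rho_j$ lies in $\sigma_jK$, with $\rho_j$ an outer normal there. Hence $\ip p{\rho_j}>0$, and
\[
V^*=\ip p{x_\infty}-\tfrac12|p|^2-\sum_{j=1}^m\big(\tfrac12|\rho_j|^2-\ell_j\big).
\]
By Lemma \ref{finite}, it suffices to obtain $|P^\varphi(z_k,w_k)|_h\ge e^{-\la(V^*+o(1))}$. If $m=0$, we take $\varphi=0$ and use \eqref{analytic}.

Otherwise let $y_j=p+\rho_1+\dots+\rho_{j-1}$, so that $y_{m+1}=x_\infty$. Let $f_j$ be a packet centered at $y_j$, with parameters $p,b_j,\rho_j$ and a small $\kappa$. Put
\[
\varphi=\sum_je^{-\la\ell_j}(t_jf_j+\overline{t_jf_j}),\qquad|t_j|\le2 .
\]
Admissibility is an open condition on $\ell_j$. So \eqref{sup}, with $\sigma'$ close to $\sigma_j$, and Lemma \ref{member} show that $\varphi$ has the required smallness. By \eqref{series},
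\begin{equation}\label{mixed}
\partial_{t_1}\cdots\partial_{t_m}P^\varphi(\cdot,w_k)\big|_{t=0}=e^{-\la\sum\ell_j}\sum(-1)^l\,\Pi^0g_{Z_l}\cdots\Pi^0g_{Z_1}u_0,\qquad u_0=P^0(\cdot,w_k).
\end{equation}
The sum is over the ordered partitions $(Z_1,\dots,Z_l)$ of $\{1,\dots,m\}$. The function $g_Z$ is $\prod_{j\in Z}f_j$ times a holomorphic function of size $\la^{O(1)}$, and $g_{\{j\}}=\mathcal L_0f_j$.

In each $Z_i$ choose an index $j_i$ with the least $\sigma_j$, and shift the corresponding integral to the contour $b_{j_i}$. There the other packets of $Z_i$ are at most $e^{o(\la)}$, by \eqref{sup}. Use \eqref{analytic}, \eqref{modulus} and the identity
\[
\tfrac12|b_j|^2-\tfrac12|y+b_j|^2=-\ip py+\tfrac12|\rho_j|^2-\tfrac12|y-\rho_j|^2 .
\]
By induction on $l$ we get
\begin{equation}\label{term}
|\Pi^0g_{Z_l}\cdots\Pi^0g_{Z_1}u_0(x)|_h\le\exp\la\Big(-\ip px+\tfrac12|p|^2+\tfrac12\sum_{i=1}^l|\rho_{j_i}|^2-\mathcal Q(x)+o(1)\Big),
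\end{equation}
where, with $x_{l+1}=x$,
\[
\mathcal Q(x)=\min_{x_1,\dots,x_l}\Big\{\tfrac12|x_1-p|^2+\sum_{i=1}^l\big(\tfrac12|x_{i+1}-x_i-\rho_{j_i}|^2+\kappa|x_i-y_{j_i}|^2\big)\Big\}.
\]
If $l<m$, some $|\rho_j|^2$ is missing from \eqref{term}. If $l=m$ and $\mathcal Q(x_\infty)=0$, then $\ip p{y_{j_i}}$ increases with $i$, which forces $j_i=i$. So at $z_k$ every term of \eqref{mixed} is $O(e^{-\la(V^*+c)})$, except the one with $Z_i=\{i\}$.

That term is $\pm e^{-\la\sum\ell_j}u_m$, where $u_j=\Pi^0(u_{j-1}\mathcal L_0f_j)$. We choose the packets one after the other, so that $u_j$ attains the bound \eqref{term}, with $\mathcal Q$ replaced by $0$, at $y_{j+1}$. For $j=0$ this is \eqref{analytic}. The inductive step is Lemma \ref{jump} with $\varphi=0$, applied to $u_{j-1}/|u_{j-1}(y_j)|_h$. In the last step we take the target to be $z_k$ itself. Thus \eqref{mixed} has size $e^{-\la(V^*+o(1))}$ at $z_k$. Now apply \eqref{coef} in the variables $\Rea t_j$ and $\operatorname{Im}t_j$. \qed

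\subsection{Proof of Lemma \ref{onepair} far from the diagonal}
Now $\delta(z,w)\to\infty$, so the number of jumps is unbounded, and we use a maximum principle instead. Take the pairs of Lemma \ref{finite}. As in \eqref{J}, $J^*\le C(1+\delta)$ and $J^*\le I^*+C$. Put
\[
c_j(\rho)=\tfrac12|\rho|^2+\sigma_jA^\#(\rho)+\ell_j,\qquad\gamma_j(p)=\max_\rho\big(\ip p\rho-c_j(\rho)\big)=\tfrac12\dist(p,\sigma_jK)^2-\ell_j .
\]
Fix $\kappa>0$ with $\kappa\le c_{\sigma_j}\sqrt{\ell_j}$ and $(1+\kappa)(2\ell_i-\ell_j)<2\ell_i$ for all $i,j$. Let $\beta>0$ be small. The constants in $O(\beta)$ and $O(\beta^2)$ will not depend on $\beta$.

Let $Y$ be a maximal $1$-separated subset of $(X,\delta)$. For $y\in Y$ put
\[
G_y=\min\big\{1,\exp\la(C_0-c_0\delta(\cdot,y)^2)\big\}.
\]
By \eqref{gauss}, we can choose $C_0$ and $c_0$ so that the exponential dominates, on all $\mathcal T_{\sigma_j+1}$, every packet with this $\kappa$ that is centered within distance $1$ of $y$ and has $|p|,|b|,|\zeta|\le C_1$. Here $C_1$ is a large constant depending only on $A$, $h$ and the pairs.

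Let $\mathcal V_y$ be the set of sums $\sum_j\varphi_{y,j}$, where $\varphi_{y,j}$ is real on $X$, holomorphic on $\mathcal T_{\sigma_j+\beta^2}$, and bounded there by $e^{-\la\ell_j}G_y$. This set is convex and symmetric. Let $\mathcal V=\sum_y\mathcal V_y$. Since $\sum_yG_y\le C$, Lemmas \ref{member} and \ref{jump} apply to the elements of $\mathcal V$. Put $\mathcal B(x)=\sup_{\varphi\in\mathcal V}|P^\varphi(x,w)|_h$. It suffices to prove that
\begin{equation}\label{goal}
\mathcal B(z)\ge\exp\big(-\la(1+\beta)J^*(w,z)-C\la\big).
\end{equation}

Choose $\varphi=\sum\varphi_y\in\mathcal V$ and $x_*,x'\in X$ at which
\begin{equation}\label{double}
|P^\varphi(x_*,w)|_h\exp\big(-\la\beta^2\delta(x_*,x')^2-\la(1+\beta)J^*(x',z)\big)
\end{equation}
is at least half its supremum. Let $b_*=|P^\varphi(x_*,w)|_h$ and $u=P^\varphi(\cdot,w)/b_*$. Comparison with the pair $(w,w)$ gives $b_*\ge ce^{-\la(1+\beta)J^*(w,z)}$. So we must show that $\mathcal B(z)\ge e^{-C\la}b_*$.

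Comparison with the pairs $(x,x)$ shows that $\delta(x_*,x')$ is bounded and that $|u|_h\le e^{C\la(1+\delta(\cdot,x_*))}$. In the chart at $x_*$ let $p=2\beta^2\lim x'$. Comparison with the pairs $(x,x')$ gives
\begin{equation}\label{touch}
|u(x)|_h\le\mathcal B(x)/b_*\le\exp\la\big(-\ip px+\beta^2|x|^2+o(1)\big).
\end{equation}

Let $y\in Y$ and $\zeta$ be at bounded $\delta$-distance from $x_*$, and let $\psi\in\mathcal V_y$. For $0\le t\le1$ the functions $\varphi+t(\pm\psi-\varphi_y)$ lie in $\mathcal V$. By \eqref{series} and the decay of $G_y$, the corresponding kernels at $(\zeta,w)$ are at most $e^{C\la}b_*$ for complex $|t|\le e^{c\la}$. Apply \eqref{coef} for both signs and subtract. For every $T$ we get
\begin{equation}\label{deriv}
|\Pi^\varphi(u\,\mathcal L_\varphi\psi)(\zeta)|_h\le C_T\big(\mathcal B(\zeta)/b_*+e^{-T\la}\big).
\end{equation}
Taking real and imaginary parts, we may use this for suitable multiples of packets.

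\emph{Step 1: $x'=z$ for large $k$.} Suppose not, and put $p_0=p/(1+\beta)$. Replacing $x'$ by $x'-\rho$ in \eqref{double} gives $\ip{p_0}\rho\le c_j(\rho)+\beta^2|\rho|^2$ for all $\rho$ and $j$. Next, the first step of a nearly optimal chain from $x'$ to $z$ has length bounded independently of $\beta$, because $J^*\le C(1+\delta)$. Moving $x'$ along this step gives $\ip{p_0}\rho\ge c_j(\rho)-O(\beta^2)$ for some $\rho$ and $j$. Hence
\[
\max_i\gamma_i(p_0)=O(\beta^2).
\]
Let $j$ attain this maximum. Let $b$ be the point of $\sigma_jK$ nearest to $p_0$, and put
\[
\rho=p_0-b,\qquad q=(1-\beta)p_0,\qquad\zeta=q-b=\rho-\beta p_0 .
\]
Then $|\rho|^2=2\ell_j+O(\beta^2)$ and $(\bar p-\bar b)\cdot\zeta=|\rho|^2+O(\beta)\neq0$.

The first condition in \eqref{cond} holds because $\dist(q,\sigma_iK)\le(1-\beta)\dist(p_0,\sigma_iK)$. The second is trivial if $\sigma_i\ge\sigma_j$. If $\sigma_i<\sigma_j$, it follows from the projection inequality
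\[
\dist(b,\sigma_iK)^2\le\dist(p_0,\sigma_iK)^2-|\rho|^2\le2\ell_i-\ell_j .
\]
By \eqref{touch}, Lemma \ref{jump} applies and gives a packet $f$. By \eqref{sup}, $|f|\le e^{O(\beta^2)\la}G_y$ on $\mathcal T_{\sigma_j+\beta^2}$, where $y\in Y$ is nearest to $x_*$. Now \eqref{deriv} and \eqref{touch} yield
\[
\tfrac12|\zeta|^2-\ip q\zeta-\ell_j\le-\ip p\zeta+O(\beta^2).
\]
Since $p-q=2\beta p_0$, this says that $\beta\ip{p_0}\rho\le O(\beta^2)$. But $\ip{p_0}\rho\ge|\rho|^2\ge\ell_j$, which is a contradiction for small $\beta$.

\emph{Step 2: the last jump.} Now $\delta(x_*,z)$ is bounded. In the chart at $z$, the subharmonic functions $\la^{-1}\log|u|$ are locally bounded above, and are bounded at $x_*$. So a subsequence converges in $L^1_{\rm loc}$ and almost everywhere. Choose a small $y_0\ne0$ with $|u(y_0)|_h\ge e^{-C\la}$.

For a large constant $\kappa'$, let $x_0$ maximize $|u|_h\exp(-\frac12\kappa'\la\,\delta(\cdot,y_0)^2)$ on $X$. Then $|x_0-y_0|<|y_0|/2$ and $|u(x_0)|_h\ge e^{-C\la}$. In the chart at $x_0$, the section $u/|u(x_0)|_h$ satisfies the bounds of Lemma \ref{jump}, with $\kappa'$ and some $p$. The coordinate of $z$ tends to a small $\zeta\ne0$. Choose $b$ so small that \eqref{cond} holds, and such that $(\bar p-\bar b)\cdot\zeta\ne0$. By \eqref{gauss}, the resulting packet is at most $e^{C\la}G_y$ for a nearby $y$. So \eqref{deriv} gives $\mathcal B(z)\ge e^{-C\la}b_*$. This proves \eqref{goal}, and with it Lemma \ref{onepair}. \qed

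\subsection{Proof of Theorem \ref{sharp}}
For $j\ge1$, consider the metrics in $\mathcal H$ such that, for some $k\ge j$,
\[
|P_k|_h>\tfrac1{10}\pi^{-n}e^{-(1+1/j)I_k}\quad\text{on }S_k .
\]
They form an open set. By Baire's theorem, it suffices to show that this set comes arbitrarily close to each real analytic $h$.

Let $N=\#S_k$. For small $\eps$, let $\varphi_1,\dots,\varphi_N$ be given by Lemma \ref{onepair} for the pairs $(z_i,w_i)\in S_k$. Put
\[
a_i=(1+\eps)I_k(z_i,w_i),\qquad D_i=\lfloor4a_i/(c\la)\rfloor,\qquad \Phi_i(\tau)=P^{\sum\tau_l\varphi_l}(z_i,w_i).
\]
By \eqref{series}, $\Phi_i$ is holomorphic and bounded for $\sum|\tau_l|\le e^{c\la/2}$. Let $\Sigma=\{\tau_l\ge0,\ \sum\tau_l\le1\}$. On $\Sigma$, the function $\Phi_i$ differs from its Taylor polynomial $\Psi_i$ of degree $D_i$ by at most
\begin{equation}\label{err}
Ce^{-c\la(D_i+1)/2}\le Ce^{-a_i}e^{-c\la(D_i+1)/4}.
\end{equation}
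In particular $\max_\Sigma|\Psi_i|\ge\frac14\pi^{-n}e^{-a_i}$.

The Brudnyi--Ganzburg inequality \cite{BG} states that
\[
\max_\Sigma|\Psi|\le\big(4N|\Sigma|/|Z|\big)^{\deg\Psi}\sup_Z|\Psi|
\]
for a polynomial $\Psi$ and a measurable subset $Z$ of a convex body $\Sigma\subset\R^N$. So the set where $|\Psi_i|<(8N^2)^{-D_i}\max_\Sigma|\Psi_i|$ has measure at most $|\Sigma|/(2N)$. Some $\tau\in\Sigma$ avoids all $N$ of these sets. Since $\log N=o(\la)$, the error \eqref{err} is negligible at $\tau$, and
\[
|\Phi_i(\tau)|\ge\tfrac18\pi^{-n}e^{-(1+o(1))a_i}\qquad\text{for all }i.
\]
The corresponding metric is within $\eps$ of $h$ in $\mathcal H$. Its function $I_k$ differs from that of $h$ by a factor $1+o(1)$. This completes the proof. \qed

\end{document}
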